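\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\title{Toric cubes by elimination and triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engstr\"om, Hersh and Sturmfels proved that toric cubes are the monomial images of standard cubes, and that each of them is a CW-complex whose open cells are interiors of toric cubes and whose cell boundaries are subcomplexes. We give short elementary proofs of both theorems. The first is Fourier--Motzkin elimination, written multiplicatively. The second is a single induction in which all characteristic maps are monomial. A further short argument makes the complex regular.
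\end{abstract}

\section{Introduction}

Consider finitely many \emph{binomial inequalities}
\[
x_1^{u_1}\cdots x_n^{u_n}\;\le\; x_1^{v_1}\cdots x_n^{v_n}
\]
with non-negative integer exponents. Their solution set $\cC$ in $[0,1]^n$ is called a \emph{toric cube} if its positive part $\cC^+=\cC\cap(0,1]^n$ is dense in $\cC$. A non-negative integer $n\times d$ matrix $A$ with rows $a_1,\dots,a_n$ defines a \emph{monomial map}
\begin{equation}\label{eq:map}
f:[0,1]^d\to[0,1]^n,\qquad \mathbf t\mapsto(\mathbf t^{a_1},\dots,\mathbf t^{a_n}),
\end{equation}
where $0^0=1$. Toric cubes were introduced by Engstr\"om, Hersh and Sturmfels \cite{EHS}, who proved two theorems about them. This note simplifies the proofs of both. The first theorem links the two notions above.

\begin{theorem}[{\cite[Theorem 1]{EHS}}]\label{thm:one}
A subset of $[0,1]^n$ is a toric cube if and only if it is the image of a monomial map $[0,1]^d\to[0,1]^n$ for some $d\geq 1$.
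\end{theorem}

\begin{example}\label{ex:run}
The image of $f(t_1,t_2,t_3,t_4)=(t_1t_3,\,t_2t_3,\,t_3t_4,\,t_4)$ is the toric cube defined by $x_1x_4\le x_3$, $\,x_2x_4\le x_3$ and $x_3\le x_4$.
\end{example}

The second theorem concerns topology. As in \cite{EHS}, the toric cubes that serve as cells may have some coordinates identically zero. The conventions are recalled in Section~\ref{sec:cells}.

\begin{theorem}[{\cite[Theorem 2]{EHS}}]\label{thm:two}
Every toric cube has a finite CW decomposition in which each open cell is the interior of a toric cube, and the boundary of each open cell is a subcomplex.
\end{theorem}

In both theorems, logarithms turn the positive part into a polyhedral cone, and the difficulty lies at points with zero coordinates. For Theorem~\ref{thm:one}, the proof in \cite{EHS} treats these points by adding slack variables, saturating a binomial ideal, and passing to the non-negative part of a toric variety. We instead eliminate the parameters one at a time, by a step that remains valid at zero.

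For Theorem~\ref{thm:two}, the proof in \cite{EHS} builds the complex from small supports to large ones. New cells need not fit the existing complex, so that complex is repeatedly subdivided by a second induction, on dimension. Characteristic maps require a separate construction, which assembles several cubes into a ball. We start with the largest supports, use only simplicial cones, and prove the statement for finite unions of toric cubes. Then no cell is ever subdivided after it has been chosen, and the monomial parametrization of a cell is its characteristic map. Because we triangulate, our complex can have more cells than the one in \cite{EHS}.

The passage to cones, the proof that toric cubes are monomial images, the stratification by support, and the use of barycentric subdivision all come from \cite{EHS}. Fourier--Motzkin elimination is classical \cite[Lecture 1]{Zie}, and a version over ordered idempotent semirings appears in \cite{AFGKL}. Rauh, Kahle and Ay \cite{RKA} treat the analogous closure problem for binomial \emph{equations} without commutative algebra. Working downward from the largest strata is a familiar device in stratification theory.

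The examples that prompted \cite{EHS} come from edge-product spaces of phylogenetic trees, which are regular CW-complexes by work of Gill, Linusson, Moulton and Steel \cite{GLMS,MS}. Here \emph{regular} means that each closed cell is a closed ball whose interior is the open cell. Basu, Gabrielov and Vorobjov \cite[Section 6]{BGV} used their theory of monotone maps to show that every toric cube is such a ball. We neither use nor reprove that theorem, but we give a direct proof of the following consequence.

\begin{theorem}[{\cite{BGV,EHS}}]\label{thm:three}
The CW-complex in Theorem~\ref{thm:two} can be chosen to be regular.
\end{theorem}

\section{Parametrization and Elimination}\label{sec:elim}

Write $\log:(0,1]^n\to\R^n_{\ge0}$ for the negated coordinatewise logarithm, and $\exp$ for the inverse homeomorphism. By a \emph{cone} we mean a subset of $\R^n_{\ge 0}$ defined by finitely many homogeneous weak linear inequalities with integer coefficients. By the Weyl--Minkowski Theorem over $\mathbb Q$ (see \cite[Theorem 1.3]{Zie}), cones are exactly the non-negative spans of finite sets of non-negative integer vectors.

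Let $f$ be as in \eqref{eq:map}, and let $\cD$ be the cone spanned by the columns of $A$. On $(0,1]^d$ we have $f=\exp\circ A\circ\log$. Since $(0,1]^d$ is dense in the compact set $[0,1]^d$, it follows that
\begin{equation}\label{eq:closure}
f([0,1]^d)\;=\;\overline{\exp\cD}.
\end{equation}
The positive part of this set is $\exp\cD$, because $\cD$ is closed.

\begin{lemma}\label{lem:elim}
The image of a toric cube $\cC\subseteq[0,1]^n\times[0,1]$ under the projection $(x,s)\mapsto x$ is a toric cube.
\end{lemma}

\begin{proof}
In each inequality defining $\cC$, cancel the largest power of $s$ dividing both sides. This does not change $\cC$: the new inequality implies the old one, and it holds on $\cC^+$, hence on $\cC=\overline{\cC^+}$. Add the inequality $s\le1$. After raising them to suitable powers, the inequalities that involve $s$ take the form
\begin{equation}\label{eq:system}
P_i\,s^\ell\le Q_i\quad(i\in I),\qquad\qquad U_j\le V_j\,s^\ell\quad(j\in J),
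\end{equation}
with a common exponent $\ell\ge1$ and monomials $P_i,Q_i,U_j,V_j$ in $x$. We claim that the projection is defined by the inequalities that do not involve $s$, together with
\begin{equation}\label{eq:pairs}
P_iU_j\le Q_iV_j\qquad(i\in I,\ j\in J).
\end{equation}
These hold on the projection, since $P_iU_j\le P_iV_js^\ell\le Q_iV_j$ on $\cC$.

Conversely, let $x\in[0,1]^n$ be a solution. Among the indices $i$ with $P_i(x)>0$, choose one that minimizes $Q_i(x)/P_i(x)$, and define $s\ge0$ by $s^\ell=Q_i(x)/P_i(x)$. Such an index exists, and $s\le 1$, because $s^\ell\le1$ occurs in \eqref{eq:system}. The inequalities indexed by $I$ hold by minimality, or trivially if the coefficient of $s^\ell$ vanishes. Those indexed by $J$ follow on dividing \eqref{eq:pairs} by $P_i(x)$. Thus $(x,s)\in\cC$, and the claim holds.

Finally, the image of $\cC^+$ consists of positive points and is dense in the projection.
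\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The graph of a monomial map $f$ is defined in $[0,1]^{n+d}$ by the binomial inequalities $x_i\le\mathbf t^{a_i}\le x_i$. Its points with $\mathbf t\in(0,1]^d$ are positive and dense, so it is a toric cube. Applying Lemma~\ref{lem:elim} once for each parameter shows that the image of $f$ is a toric cube.

Conversely, let $\cC$ be a toric cube. Logarithms make its inequalities linear, so $\cD=\log\cC^+$ is a cone. Take integer generators of $\cD$ as the columns of $A$, using a zero column if $\cD=\{0\}$. Then \eqref{eq:closure} gives $f([0,1]^d)=\overline{\cC^+}=\cC$.
\end{proof}

\begin{example}
Eliminating $t_1,t_2,t_4$ from the graph of the map in Example~\ref{ex:run} leaves the upper bounds $t_3\le1$, $\,x_4t_3\le x_3$ and the lower bounds $x_1\le t_3$, $\,x_2\le t_3$, $\,x_3\le x_4t_3$. Three of the six inequalities \eqref{eq:pairs} are trivial, and the other three are the ones stated there.
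\end{example}

\section{Cell Decomposition}\label{sec:cells}

For $S\subseteq\{1,\dots,n\}$, identify $[0,1]^S$ with the face of $[0,1]^n$ on which the coordinates outside $S$ vanish. A toric cube $\cC$ in $[0,1]^S$ is said to have \emph{support} $S$. For $S=\emptyset$ this is the point $\mathbf 0$. By Section~\ref{sec:elim}, the formula $\cC=\overline{\exp\cD}$ matches toric cubes of support $S$ with cones $\cD\subseteq\R^S_{\ge0}$. Following \cite{EHS}, the \emph{dimension} of $\cC$ is that of $\cD$, and the \emph{interior} of $\cC$ is $\mathring\cC=\exp\mathring\cD$, where $\mathring\cD$ is the relative interior of $\cD$.

A cone is \emph{simplicial} if it is spanned by linearly independent vectors. We need one standard fact about triangulations.

\begin{lemma}\label{lem:fan}
Given cones $\cD_1,\dots,\cD_r\subseteq\R^S_{\ge0}$, there is a finite set $\Sigma$ of simplicial cones, closed under taking faces and with pairwise disjoint relative interiors, such that each $\cD_i$ is a union of members of $\Sigma$, and each member of $\Sigma$ lies in some $\cD_i$.
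\end{lemma}

\begin{proof}
Cut the orthant by the hyperplanes of all inequalities defining the $\cD_i$. Each $\cD_i$ is a union of cones of the resulting fan. Keep the cones that lie in some $\cD_i$, and subdivide barycentrically. That is, choose an integer vector in the relative interior of each non-zero cone, and for each chain of non-zero cones take the non-negative span of the chosen vectors.
\end{proof}

We next describe our cells. Let $\sigma\subseteq\R^S_{\ge0}$ be a simplicial cone, spanned by linearly independent integer vectors $r_1,\dots,r_k$. The matrix with these columns defines a monomial map $f_\sigma:[0,1]^k\to[0,1]^S$. Its image is the toric cube $\overline{\exp\sigma}$, whose interior we denote by $e_\sigma=\exp\mathring\sigma$. By linear independence, $f_\sigma$ restricts to a homeomorphism $(0,1]^k\to\exp\sigma$. This carries $(0,1)^k$ onto $e_\sigma$, and the rest of $(0,1]^k$ onto the union of the $e_\tau$ over the proper faces $\tau$ of $\sigma$. Writing $B_\sigma$ for the image under $f_\sigma$ of the boundary of $[0,1]^k$, and $Z_{\sigma,j}$ for the image of the facet $\{t_j=0\}$, we obtain
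\begin{equation}\label{eq:boundary}
B_\sigma\;=\;\bigcup_{\tau\text{ proper face of }\sigma}e_\tau\;\;\cup\;\;\bigcup_{j=1}^kZ_{\sigma,j}.
\end{equation}
Setting $t_j=0$ kills the coordinates in which $r_j$ is non-zero, and there is at least one of these. The other coordinates in $S$ are monomials in the remaining $k-1$ parameters. Hence
\begin{equation}\label{eq:drop}
Z_{\sigma,j}\text{ is a toric cube of dimension less than $k$ whose support is a proper subset of $S$.}
\end{equation}

\begin{proposition}\label{prop:main}
Let $\cF$ be a finite family of toric cubes in $[0,1]^n$, with arbitrary supports. Then the union of $\cF$ has a finite partition into cells of the form $e_\sigma$ such that
\begin{itemize}
\item[(a)] for each cell $e_\sigma$, the set $B_\sigma$ is a union of cells of dimension less than $\dim\sigma$;
\item[(b)] each $\cC\in\cF$ is a union of cells of dimension at most $\dim\cC$.
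\end{itemize}
\end{proposition}

\begin{proof}
Suppose that all supports in $\cF$ have size at most $m$. We use induction on $m$. If $m=0$, the union is empty or is the single cell $\{\mathbf0\}$.

Let $m>0$. For each $S$ of size $m$, apply Lemma~\ref{lem:fan} to the cones of the members of $\cF$ with support $S$, to get a set $\Sigma_S$. Call the cells $e_\sigma$ with $\sigma$ in some $\Sigma_S$ the \emph{upper cells}. They are pairwise disjoint, and their points have exactly $m$ non-zero coordinates.

Let $\cF'$ consist of the members of $\cF$ with support of size less than $m$, together with all $Z_{\sigma,j}$ for the upper cells $e_\sigma$. By \eqref{eq:drop}, the induction hypothesis applies to $\cF'$. Call the resulting cells the \emph{lower cells}. Their points have fewer than $m$ non-zero coordinates, so they are disjoint from the upper cells. All cells lie in the union of $\cF$, because for $\sigma\in\Sigma_S$ the image $\overline{\exp\sigma}$ of $f_\sigma$ lies in a member of $\cF$.

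Property (a) holds for lower cells by induction. For an upper cell $e_\sigma$, consider \eqref{eq:boundary}. Each $e_\tau$ is an upper cell of smaller dimension. Each $Z_{\sigma,j}$ is a union of lower cells of dimension less than $\dim\sigma$, by \eqref{eq:drop} and property (b) for $\cF'$.

Property (b) holds by induction if $\cC\in\cF'$. Otherwise $\cC$ has a support $S$ of size $m$, and its cone $\cD$ is the union of those $\sigma\in\Sigma_S$ that it contains. Then
\[
\cC\;=\;\overline{\exp\cD}\;=\;\bigcup_{\sigma\subseteq\cD}\overline{\exp\sigma}\;=\;\bigcup_{\sigma\subseteq\cD}(e_\sigma\cup B_\sigma),
\]
and (b) follows from (a). In particular, the cells cover the union of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Proposition~\ref{prop:main} to $\cF=\{\cC\}$. Each cell $e_\sigma$ is the interior of a toric cube. The map $f_\sigma$ is defined on the closed disc $[0,1]^k$, where $k=\dim\sigma$. It takes the open disc homeomorphically onto $e_\sigma$, and by (a) it takes the boundary into cells of smaller dimension. A finite partition of a Hausdorff space with such characteristic maps is a CW-complex \cite[Proposition A.2]{Hat}. The boundary $\overline{e_\sigma}\setminus e_\sigma=B_\sigma$ is compact and is a union of cells, so it is a subcomplex.
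\end{proof}

\begin{example}
The cone in Example~\ref{ex:run} is simplicial, so its faces can serve as $\Sigma_{\{1,2,3,4\}}$. Setting $t_4=0$ in $f$ gives the square $[0,1]^2\times\{(0,0)\}$. Setting $t_4=0$ in the parametrization $(t_3,t_3,t_3t_4,t_4)$ of the face $t_1=t_2=1$ gives a diagonal of that square. Both belong to $\cF'$. When the induction reaches the support $\{1,2\}$, Lemma~\ref{lem:fan} therefore cuts the square along the diagonal.
\end{example}

\section{Regularity}

The proofs of Theorems~\ref{thm:one} and~\ref{thm:two} are now complete. For Theorem~\ref{thm:three}, we observe that a toric cube with ordered coordinates is the region between the graphs of two continuous functions. That such a region over a ball is again a ball is known from cylindrical decomposition; see Schwartz and Sharir \cite[Lemma 5]{SS} and also \cite{DLS}. We include an argument for this step.

\begin{proposition}\label{prop:ball}
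Let $\cC\subseteq[0,1]^n$ be a $k$-dimensional toric cube of full support on which $x_1\ge\dots\ge x_n$. There is a homeomorphism from $\cC$ to the closed $k$-ball that takes $\mathring\cC$ onto the open ball.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n\le1$, the set $\cC$ is a point or $[0,1]$. Let $n\ge2$, and let $\cC'$ be the toric cube obtained by projecting away $s=x_n$. Deleting the last row of $A$ in \eqref{eq:closure} shows that the cone $\cD$ of $\cC$ projects onto the cone $\cD'$ of $\cC'$.

By \eqref{eq:system}, the fiber of $\cC$ over $x\in\cC'$ is an interval $[g(x),h(x)]$. Where $x_{n-1}>0$, all coordinates of $x$ are positive, so $g^\ell=\max_jU_j/V_j$ and $h^\ell=\min_iQ_i/P_i$ are continuous. (An empty maximum is $0$.) Where $x_{n-1}=0$, continuity follows from the bounds $0\le g\le h\le x_{n-1}$.

If $\dim\cD'=k$, the projection is injective on $\cD$. Then $g=h$ on the positive part of $\cC'$, and hence everywhere. The projection is thus a homeomorphism $\cC\to\cC'$ that matches the interiors, and we are done.

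Otherwise $\dim\cD'=k-1$, and the linear span of $\cD$ contains the last coordinate axis. The relative interior of a convex set is the union of the relative interiors of its fibers over the relative interior of its projection \cite[Theorem 6.8]{Roc}. Hence $w=h-g$ is positive on $\mathring\cC'$, and
\[
\mathring\cC=\{(x,s):x\in\mathring\cC',\ g(x)<s<h(x)\}.
\]
By induction, identify $\cC'$ with the unit ball $B\subseteq\R^{k-1}$, and $\mathring\cC'$ with its interior. Put $\rho(x)=|x|\,(1-w(x/|x|))$ and $\rho(0)=0$. The function $N(x,y)=\max(|x|,\,|y|+\rho(x))$ on $\R^{k-1}\times\R$ is continuous, positively homogeneous, and positive away from the origin. So the radial map $z\mapsto N(z)z/|z|$ is a homeomorphism from $E=\{N\le1\}$ to the closed unit ball, and it takes $\{N<1\}$ onto the open ball.

Now map $B\times[0,1]$ onto $\cC$ and onto $E$ by sending $(x,\lambda)$ to
\[
\bigl(x,\;g(x)+\lambda w(x)\bigr)\qquad\text{and}\qquad\bigl(x,\;(2\lambda-1)(1-\rho(x))\bigr).
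\]
The functions $w$ and $1-\rho$ are positive in the interior of $B$ and agree on its boundary, so the two maps have the same fibers. By compactness they induce a homeomorphism $\cC\to E$. It matches the two images of $\mathring B\times(0,1)$, which are $\mathring\cC$ and $\{N<1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Whenever Lemma~\ref{lem:fan} is applied, include the hyperplanes $y_i=y_j$, for $i\ne j$ in $S$, among those that cut the orthant. Then the coordinates in $S$ satisfy a fixed weak ordering on each cone $\sigma\in\Sigma_S$, and hence on the closed cell $\overline{\exp\sigma}$. After a permutation of coordinates, Proposition~\ref{prop:ball} applies to this cell in $[0,1]^S$.
\end{proof}

\end{document}
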